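\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\im}{\mathrm i}
\newcommand{\dx}{\,\mathrm dx}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\supp}{supp}

\title{Geometry-free detection of arbitrary permittivity anomalies by frequency-difference and ultrasound modulated electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harrach, Lee and Ullrich located an anomaly of fixed contrast sign in a constant background by comparing alternating current data with ultrasound modulated direct current data, without using the measurement geometry. We give geometry-free tests that find the outer support of every bounded measurable permittivity anomaly, including sign-changing and anisotropic ones. The conductivity may be unknown and inhomogeneous, provided that it permits unique continuation, and the modulation strength is arbitrary. We also prove that the tests work for all sufficiently fine systems of shunt electrodes.
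\end{abstract}

\section{Introduction}

Electrical impedance tomography (EIT) draws conclusions about the interior of a body from currents and voltages on its surface. These data react strongly to the shape of the body and to the placement of the electrodes, which are seldom known accurately. It is therefore desirable to detect anomalies by comparing measurements with other measurements, and never with simulations.

Harrach, Lee and Ullrich \cite{HLU} found such a comparison. Let $\Lambda(\gamma_0)$ and $\Lambda(\gamma_\omega)$ be the Neumann-to-Dirichlet operators for direct current (DC) and at a frequency $\omega>0$. Suppose that both admittivities are scalar and constant inside and outside an anomaly $D$ with connected complement, and let $\alpha$ be the ratio $\gamma_\omega/\gamma_0$ outside $D$. Ultrasound focused on an open set $B$ changes $\gamma_0$ into $(1+\beta\chi_B)\gamma_0$. For positive contrast and small $\beta>0$, their main theorem states that
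\begin{equation}\label{old}
B\subseteq D\quad\text{if and only if}\quad \Re(\alpha\Lambda(\gamma_\omega))\le\Lambda((1+\beta\chi_B)\gamma_0).
\end{equation}
For negative contrast, the inequality and the sign of $\beta$ are reversed. With finitely many electrodes, they prove that $B\subseteq D$ implies the inequality and support the converse by a physical argument.

In this work we remove the restrictions on the sign, size and regularity of the permittivity contrast. We also allow an unknown inhomogeneous background, anisotropy, partial boundary data and any modulation strength. The main idea is to weight with $\alpha^2$ instead of $\alpha$. If the conductivity does not depend on the frequency, then the quadratic form of
\[
M=\Lambda(\gamma_0)-\Re(\alpha^2\Lambda(\gamma_\omega))
\]
is exactly the energy of the weighted difference of the two potentials. Hence $M\ge0$, and parts of the anomaly with opposite signs cannot cancel.

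We obtain two characterizations of the anomaly with its cavities filled (theorem \ref{main}). One uses a single, arbitrarily small focusing region at a time and has no parameter to tune. The other decides whether a given set contains $D$. We also extend the one-inequality test \eqref{old} to sign-changing contrasts of class $H^1$ (theorem \ref{inner}). For shunt electrodes, we prove the converse left open in \cite{HLU}, and its analogues for our tests, without lower bounds on the sizes of the electrodes or of the gaps between them (theorem \ref{electrode}).

We now relate these results to earlier work. Weighted frequency-difference EIT goes back to \cite{Seo,HS}, and ultrasound modulation to \cite{ZW,ABCTF}. Monotonicity tests were proposed in \cite{TR} and justified in \cite{HU} by means of localized potentials \cite{Geb}. The factorization methods for complex coefficients in \cite{Kirsch,HS} need a definite contrast. The most general monotonicity results known to us are those of Garde, Johansson and Zacharopoulos \cite{GJZ1,GJZ2}. They treat anisotropic complex inclusions for a known background and geometry, assuming unique continuation and local definiteness of the real part of the contrast near the outer boundary of the inclusion. This excludes pure permittivity anomalies. On the other hand, they allow the real part to be negative there, which we do not. It is remarked in \cite{GJZ2} that the weighting approach of \cite{HS,HLU} does not appear to extend to anisotropic media. Our results provide such an extension. The passage to finitely many electrodes was studied in \cite{Hyv,GS,Har} for the complete electrode model, which has positive contact impedances.

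Several of our tools have known origins. Energies of complex fields are extracted from complex power measurements in \cite{TM}; see also \cite{CG}. We use the parallel sum of operators \cite{AT} and the duality proof of Runge approximation \cite{Lax}. Lemma \ref{rigid} is a version for measurable coefficients of the principle that an operator is determined up to a factor by its local solutions, cf.\ \cite{Nic}. Lemma \ref{positive} adapts the almost-positivity argument of De Silva and Savin \cite{DS}.

Section \ref{sec:cont} treats continuous data and section \ref{sec:el} electrode data. The examples in section \ref{sec:ex} show that $H^1$ cannot be replaced by $W^{1,p}$, $p<2$, in theorem \ref{inner}, and that cavities are in general not determined by the data. Section \ref{sec:end} discusses the remaining assumptions.

\section{Continuous boundary data}\label{sec:cont}

\subsection{The setting}

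Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with connected boundary, and let $\Gamma\subseteq\partial\Omega$ be nonempty and relatively open. The admittivities are $\gamma_0$ and $\gamma_\omega=\sigma_\omega+\im\omega\epsilon_\omega$. Here $\gamma_0,\sigma_\omega,\epsilon_\omega\in L^\infty(\Omega;\R^{n\times n})$ are symmetric, and $\gamma_0,\sigma_\omega$ are uniformly positive definite. For a matrix function $\gamma$ we write
\[
a_\gamma(u,\varphi)=\int_\Omega\gamma\nabla u\cdot\overline{\nabla\varphi}\dx .
\]
We abbreviate $a_0=a_{\gamma_0}$, $a_\omega=a_{\gamma_\omega}$, and
\[
\|u\|^2=a_0(u,u),\qquad E_B(u)=\int_B\gamma_0\nabla u\cdot\overline{\nabla u}\dx .
\]

Let $L^2_\diamond(\Gamma)$ be the space of mean-free functions in $L^2(\Gamma)$, with $\langle g,h\rangle=\int_\Gamma\overline gh\,\mathrm ds$. A current $g\in L^2_\diamond(\Gamma)$ generates the potential $u\in H^1(\Omega)$ that has mean zero on $\Gamma$ and satisfies
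\[
a_\gamma(u,\varphi)=\int_\Gamma g\overline\varphi\,\mathrm ds\quad\text{for all }\varphi\in H^1(\Omega).
\]
We set $\Lambda(\gamma)g=u|_\Gamma$. The potential for $\gamma=\gamma_0$ is denoted by $u_g$. Unless stated otherwise, a \emph{solution} is a weak solution of $\nabla\cdot(\gamma_0\nabla u)=0$.

We are given a background ratio $\alpha\in\C$ with $\Re\alpha=1$. The contrast and the anomaly are
\[
A=\gamma_\omega-\alpha\gamma_0=A_1+\im A_2,\qquad D=\supp A,
\]
where $A_1,A_2$ are real. The essential support $D$ is assumed to be a compact subset of $\Omega$.

Call a compact set $K\subset\Omega$ \emph{full} if $\Omega\setminus K$ is connected. For any compact $K\subset\Omega$, let $\out K$ be the complement in $\Omega$ of the component of $\Omega\setminus K$ adjacent to $\partial\Omega$. This is the smallest full set containing $K$, and $\out\partial K=\out K$. The union of a full set and a closed ball in its complement is again full. Our assumptions are the following.
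\begin{enumerate}
\item[(A1)] $A_1=\sigma_\omega-\gamma_0\ge0$ almost everywhere.
\item[(A2)] Unique continuation holds outside every full set $K$: if $z\in H^1(\Omega)$ is a solution in $\Omega\setminus K$ with zero Cauchy data on a nonempty open part of $\partial\Omega$, then $z=0$ in $\Omega\setminus K$.
\end{enumerate}
Nothing is required of $A_2$. Assumption (A1) holds with equality if the conductivity is independent of the frequency, as in the main theorem of \cite{HLU}. A ratio with arbitrary $\Re\alpha>0$ and $\sigma_\omega\ge(\Re\alpha)\gamma_0$ is covered by dividing $\gamma_\omega$ and $\alpha$ by $\Re\alpha$.

Assumption (A2) always holds for $n=2$ \cite{Ale}. For $n\ge3$ it holds for Lipschitz $\gamma_0$ \cite{GL}. By extending solutions by zero across interfaces, it then also holds for piecewise Lipschitz $\gamma_0$ with finitely many disjoint closed Lipschitz interfaces.

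\subsection{Monotonicity results for the continuous case}

For an operator $T$, put $\Re T=\frac12(T+T^*)$ and $T[g]=\langle g,Tg\rangle$. Self-adjoint operators are ordered by their quadratic forms. Fix a modulation strength $\beta>-1$, $\beta\ne0$. For measurable $B\subseteq\Omega$ define
\[
M=\Lambda(\gamma_0)-\Re(\alpha^2\Lambda(\gamma_\omega)),\qquad
N_B=\frac1\beta\bigl(\Lambda(\gamma_0)-\Lambda((1+\beta\chi_B)\gamma_0)\bigr).
\]
Both are formed from measurements. The classical monotonicity inequalities \cite{KSS,Ike} read
\begin{equation}\label{N}
\min\{1,(1+\beta)^{-1}\}E_B(u_g)\le N_B[g]\le\max\{1,(1+\beta)^{-1}\}E_B(u_g).
\end{equation}
Indeed, for real $\gamma$,
\begin{equation}\label{var}
\Lambda(\gamma)[g]=\max_\varphi\bigl(2\Re a_0(u_g,\varphi)-a_\gamma(\varphi,\varphi)\bigr).
\end{equation}
Taking $\varphi=u_g$, and maximizing the integrand pointwise, shows that $\beta N_B[g]$ lies between $\frac\beta{1+\beta}E_B(u_g)$ and $\beta E_B(u_g)$.

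Choose $\kappa\ge0$ with $A_1+A_2\sigma_\omega^{-1}A_2\le\kappa\gamma_0$, and let
\[
|u|_A=\sup\{|a_A(u,\varphi)|:\ \varphi\in H^1_0(\Omega),\ \|\varphi\|\le1\}
\]
be the $H^{-1}$ norm of $\nabla\cdot(A\nabla u)$. The symbol $\lesssim$ denotes an inequality up to a constant that is independent of the current and, later, of the electrodes.

\begin{lemma}\label{mono}
Assume {\rm(A1)}. Let $u=u_g$, and let $v$ be $\alpha$ times the potential generated by $g$ for $\gamma_\omega$. Then
\begin{gather}
M[g]=\|u-v\|^2+a_{A_1}(v,v),\label{identity}\\
|u|_A^2\lesssim M[g]\le\kappa E_D(u),\label{M}\\
\bigl|(\Lambda(\gamma_0)-\alpha\Lambda(\gamma_\omega))[g]\bigr|\lesssim E_D(u).\label{first}
\end{gather}
\end{lemma}

All proofs for this section are given in subsection \ref{sec:proofs}.

\subsection{Detecting inclusions in the continuous case}

The \emph{parallel sum} of bounded operators $S,T\ge0$ is the operator $S:T\ge0$ with
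\[
(S:T)[g]=\inf_{g'}\bigl(S[g']+T[g-g']\bigr).
\]
For invertible $S,T$ it equals $(S^{-1}+T^{-1})^{-1}$, see \cite{AT}. It is nonzero exactly when some nonzero positive semidefinite operator lies below both $S$ and $T$. The condition $M:N_B\ne0$ is thus a relaxation of the requirement that a multiple of $N_B$ lie below $M$.

\begin{thm}\label{main}
Assume {\rm(A1)} and {\rm(A2)}, and let $\beta>-1$, $\beta\ne0$, be arbitrary.
\begin{enumerate}[(a)]
\item For every open ball $B\Subset\Omega$,
\[
\overline B\cap\out D=\emptyset\quad\Longrightarrow\quad M:N_B=0\quad\Longrightarrow\quad B\cap\partial D=\emptyset.
\]
Consequently, if $\Sigma$ is what remains of $\Omega$ after removing all such balls with $M:N_B=0$, then $\out\Sigma=\out D$.
\item For every full set $C$ and every $\mu\ge\kappa\max\{1,1+\beta\}$,
\[
D\subseteq C\quad\text{if and only if}\quad M\le\mu N_C.
\]
\end{enumerate}
\end{thm}

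Neither test uses $\Omega$, $\gamma_0$ or a computed solution. Test (a) does not even use the value of $\beta$ or a bound on the contrast.

For more regular anomalies, the form of \eqref{old} can be retained without distinguishing signs. Consider the tests
\begin{equation}\label{zeta}
N_B\le\Re\bigl(\zeta(\Lambda(\gamma_0)-\alpha\Lambda(\gamma_\omega))\bigr),\qquad\zeta\in\C.
\end{equation}
The two tests of \cite{HLU} are the cases $\zeta=1/\beta$ with $\beta>0$ and with $\beta<0$. For $\zeta=\alpha/\beta$ and $\beta>0$, the test becomes $\beta N_B\le M$, that is,
\begin{equation}\label{new}
\Re(\alpha^2\Lambda(\gamma_\omega))\le\Lambda((1+\beta\chi_B)\gamma_0).
\end{equation}

\begin{thm}\label{inner}
Assume {\rm(A1)}, and assume {\rm(A2)} only for $K\supseteq D$. Let $B\subseteq\Omega$ be open.
\begin{enumerate}[(a)]
\item If \eqref{zeta} holds for some $\zeta$ and $\beta$, then $B\subseteq\out D$.
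\item Let $D$ be the union of the pairwise disjoint closures of finitely many Lipschitz domains, on each of which $A_2$ or $-A_2$ is uniformly positive definite. Then there is $\beta_0>0$ such that \eqref{new} holds whenever $B\subseteq D$ and $0<\beta\le\beta_0$.
\item Let $A=\im q\gamma_0$ with a real function $q\in H^1(\Omega)\cap L^\infty(\Omega)$. If $|q|$ has a positive essential infimum on a neighbourhood of $\overline B$, then \eqref{new} holds for all sufficiently small $\beta>0$.
\end{enumerate}
\end{thm}

For full $D$, parts (a) and (b) say that $B\subseteq D$ is equivalent to \eqref{new}, even if inclusions of both signs are present. If $D$ is full and $q$ in (c) is continuous, then $D$ is the closure of the union of all balls that satisfy \eqref{new} for some $\beta>0$.

\begin{remark}\label{core}
Let $K_0$ be a full subset of the interior of $\out D$. Theorem \ref{main}(b) remains true if (A1) is required only in $\Omega\setminus K_0$ and (A2) only for $K\supseteq K_0$. Thus both admittivities may be arbitrary in the core of the anomaly.
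\end{remark}

\begin{remark}
The proof of theorem \ref{main} uses $N_B$ only through \eqref{N}. In (b), one may therefore replace $N_C$ by $\sum_jN_{B_j}$ for finitely many small regions with union $C$. In (a), one may replace $\beta\chi_B$ by an unknown bounded profile that vanishes outside $B$ and has a positive lower bound on each compact subset of $B$.

Noise can be handled as follows. If $M^\delta$ and $N_B^\delta$ are self-adjoint and have errors of norm at most $\delta$, then $(M^\delta+\delta I):(N_B^\delta+\delta I)$ lies between $M:N_B$ and $(M+2\delta I):(N_B+2\delta I)$. Interchanging infima shows that its quadratic form converges pointwise to that of $M:N_B$ as $\delta\to0$.
\end{remark}

\subsection{Proof of lemma \ref{mono}, theorems \ref{main} and \ref{inner}, and remark \ref{core}}\label{sec:proofs}

We begin with two auxiliary results. The first is the classical Runge approximation property.

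\begin{lemma}\label{runge}
Let unique continuation hold outside the full set $K$, and let $v$ be a solution in a neighbourhood of $K$. Then there are currents $g_k$ with $\nabla u_{g_k}\to\nabla v$ in $L^2(K)$.
\end{lemma}

\begin{proof}
It suffices to consider real functions. Let $F\in L^2(K;\R^n)$ be orthogonal to all $\nabla u_g$, and let $z\in H^1(\Omega)$ satisfy $a_0(z,\varphi)=\int_KF\cdot\nabla\varphi\dx$ for all real $\varphi\in H^1(\Omega)$. Taking $\varphi=u_g$ shows that $z$ is constant on $\Gamma$, and we may take this constant to be zero. Unique continuation gives $z=0$ outside $K$. Let $\eta$ be a smooth cutoff that equals one near $K$ and has compact support in the part of $\Omega$ where $v$ is defined. Then
\begin{equation}\label{annihilate}
\int_KF\cdot\nabla v\dx=a_0(z,\eta v)=0,
\end{equation}
because $z$ has compact support in an open set where $\eta v$ is a solution.
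\end{proof}

The second result takes the place of a definiteness assumption.

\begin{lemma}\label{rigid}
Let $U\Subset\Omega$ be a ball and let $Q\in L^\infty(U;\C^{n\times n})$ be symmetric. Suppose that $\nabla\cdot(Q\nabla v)=0$ in $V$ for every ball $V\Subset U$ and every solution $v$ near $\overline V$. Then $Q=\lambda\gamma_0$ in $U$ for a constant $\lambda\in\C$.
\end{lemma}

\begin{proof}
Using real $v$, we can treat the real and imaginary parts separately, so let $Q$ be real. For small $s>0$, the coefficient $\gamma'=\gamma_0+sQ$ is uniformly positive definite. By assumption, every solution on an open subset of $U$ is also a solution for $\gamma'$.

Let $G$ and $G'$ be the Dirichlet Green functions of $\gamma_0$ and $\gamma'$ in $U$. They are positive and symmetric, solve the respective equations away from the pole, vanish continuously on $\partial U$, and are the kernels of the Dirichlet solution operators \cite{LSW,DK}. Fix $y\in U$ and put
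\[
t(y)=\inf_{x\ne y}\frac{G(x,y)}{G'(x,y)},\qquad H=G(\cdot,y)-t(y)G'(\cdot,y).
\]
Then $H$ is a nonnegative solution for $\gamma'$ in $U\setminus\{y\}$. Given $\varepsilon>0$, we have $H<\varepsilon G'(\cdot,y)$ at some point. By the maximum principle, every sufficiently small sphere centred at $y$ contains such a point. Harnack's inequality gives $H\le c\varepsilon G'(\cdot,y)$ on the whole sphere, with $c$ independent of $\varepsilon$ and the radius. The maximum principle extends this bound to the part of $U$ outside the sphere. Hence $H=0$.

Thus $G(x,y)=t(y)G'(x,y)$, and symmetry shows that $t$ is a positive constant. Inverting the solution operators gives $a_{\gamma'}=ta_0$ on $H^1_0(U)$. Now insert $\eta(x)e^{\im k\xi\cdot x}$, with $\eta\in C_c^\infty(U)$ and $\xi\in\R^n$, into both arguments, divide by $k^2$, and let $k\to\infty$. Since the matrices are symmetric, we obtain $\gamma'=t\gamma_0$.
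\end{proof}

\paragraph{Proof of lemma \ref{mono}.}
Put $w=u-v$. For all $\varphi\in H^1(\Omega)$,
\begin{equation}\label{weak}
a_\omega(v,\varphi)=\alpha a_0(u,\varphi),\qquad a_\omega(w,\varphi)=a_A(u,\varphi).
\end{equation}
Moreover, $\Lambda(\gamma_0)[g]=\|u\|^2$ and $\alpha\Lambda(\gamma_\omega)[g]=a_0(v,u)$. The real part of the first equation with $\varphi=v$ is
\[
\|v\|^2+a_{A_1}(v,v)=\Re\bigl(\overline\alpha\,a_0(v,u)\bigr).
\]
Since $2-\overline\alpha=\alpha$, it follows that
\[
\|w\|^2+a_{A_1}(v,v)=\|u\|^2-\Re\bigl((2-\overline\alpha)a_0(v,u)\bigr)=M[g].
\]
This is \eqref{identity}. The second equation in \eqref{weak} gives $|u|_A\lesssim\|w\|$, so the lower bound in \eqref{M} follows from (A1).

Taking $\varphi=w$ in that equation yields
\[
a_{\sigma_\omega}(w,w)=\Re a_{A_1}(u,w)+\Re\bigl(\im a_{A_2}(u,w)\bigr).
\]
We substitute $v=u-w$ in \eqref{identity} and obtain
\begin{align*}
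M[g]&=a_{A_1}(u,u)-2\Re a_{A_1}(u,w)+a_{\sigma_\omega}(w,w)\\
&=a_{A_1}(u,u)+2\Re\bigl(\im a_{A_2}(u,w)\bigr)-a_{\sigma_\omega}(w,w)\\
&\le\int_D(A_1+A_2\sigma_\omega^{-1}A_2)\nabla u\cdot\overline{\nabla u}\dx\le\kappa E_D(u).
\end{align*}
This upper bound does not use (A1). Finally, \eqref{weak} implies $\|w\|^2\lesssim E_D(u)$ and
\begin{equation}\label{firstid}
\alpha\,(\Lambda(\gamma_0)-\alpha\Lambda(\gamma_\omega))[g]=\alpha a_0(w,u)=a_A(u,u)-a_A(w,u).
\end{equation}
This proves \eqref{first}.\hfill$\Box$

\paragraph{Proof of theorem \ref{main}.}
For an open set $V\subseteq\Omega$, the lower bound in \eqref{M} shows that
\begin{equation}\label{limit}
M[g_k]\to0\ \text{ and }\ \nabla u_{g_k}\to\nabla v\text{ in }L^2(V)
\quad\Longrightarrow\quad\nabla\cdot(A\nabla v)=0\text{ in }V.
\end{equation}

(a) Let $\overline B\cap\out D=\emptyset$ and fix $g$. Apply lemma \ref{runge} on $K=\overline B\cup\out D$ to the solution that equals $u_g$ near $\overline B$ and zero near $\out D$. By \eqref{N} and \eqref{M}, the resulting currents satisfy
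\begin{equation}\label{split}
M[g_k]+N_B[g-g_k]\to0.
\end{equation}
Hence $M:N_B=0$.

Now let $M:N_B=0$. For every $g$ there are currents with \eqref{split}. Then \eqref{N} and \eqref{limit} give
\begin{equation}\label{divfree}
\nabla\cdot(A\nabla u_g)=0\text{ in }B\quad\text{for all }g.
\end{equation}
By lemma \ref{runge}, applied to closed balls in $B$, the hypothesis of lemma \ref{rigid} holds. So $A=\lambda\gamma_0$ in $B$. If $\lambda=0$, then $B\cap D=\emptyset$, and otherwise $B\subseteq D$. In both cases $B\cap\partial D=\emptyset$.

The two implications give $\partial D\subseteq\Sigma\subseteq\out D$, and therefore $\out\Sigma=\out D$.

(b) If $D\subseteq C$, then $M[g]\le\kappa E_C(u_g)\le\mu N_C[g]$. Conversely, $M\le\mu N_C$ implies
\begin{equation}\label{dom}
M[g]\lesssim E_C(u_g)\quad\text{for all }g.
\end{equation}
Let $V\Subset\Omega\setminus C$ be a ball and let $v$ be a solution near $\overline V$. Set $v=0$ near $C$ and apply lemma \ref{runge} on $C\cup\overline V$. Then $M[g_k]\to0$, so $\nabla\cdot(A\nabla v)=0$ in $V$ by \eqref{limit}. Lemma \ref{rigid} shows that $A=\lambda\gamma_0$ in $\Omega\setminus C$ with locally constant $\lambda$. This set is connected and $A$ vanishes near $\partial\Omega$. Thus $\lambda=0$ and $D\subseteq C$.\hfill$\Box$

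\paragraph{Proof of theorem \ref{inner}.}
(a) By \eqref{N} and \eqref{first}, the test implies $E_B(u_g)\lesssim E_D(u_g)$. Suppose that $B\not\subseteq\out D$. Take a nonconstant solution $v$ on a ball in $B\setminus\out D$, and a smaller concentric ball $V$ with $E_V(v)>0$. Set $v=0$ near $\out D$. Lemma \ref{runge} on $\overline V\cup\out D$ gives $E_D(u_{g_k})\to0$ and $E_V(u_{g_k})\to E_V(v)>0$, a contradiction.

For (b) and (c), note that $\beta N_B[g]\le\beta E_B(u_g)$. By \eqref{M}, it suffices to prove
\begin{equation}\label{goal}
E_B(u)\lesssim|u|_A^2\quad\text{for all solutions }u\in H^1(\Omega).
\end{equation}

(b) Let $D_j$ be the domains and let $s_j=\pm1$ be the sign of $A_2$ on $D_j$. The Poincar\'e inequality and Sobolev extension provide $\varphi\in H^1_0(\Omega)$ with $\nabla\varphi=s_j\nabla u$ on each $D_j$ and $\|\varphi\|^2\lesssim E_D(u)$. Therefore
\[
E_D(u)\lesssim\Im a_A(u,\varphi)\lesssim|u|_AE_D(u)^{1/2}.
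\]
This gives \eqref{goal} uniformly for $B\subseteq D$.

(c) The seminorm $|\cdot|_A$ is now invariant under conjugation, so we may take $u$ real. By a finite covering, we may assume that $B=B_R$ is a ball and that $|q|$ has a positive lower bound on the concentric ball $B_{2R}\Subset\Omega$.

For $R\le t\le2R$, let $\ell(t)$ be the oscillation of $u$ on $B_t$, which is finite by local boundedness. Define on all of $\Omega$
\[
z=\min\bigl\{(u-\inf\nolimits_{B_t}u)^+,\ell(t)\bigr\}.
\]
Then $0\le z\le\ell(t)$, $\nabla z=\nabla u$ on $B_t$, and $\gamma_0\nabla u\cdot\nabla z=\gamma_0\nabla z\cdot\nabla z$ in $\Omega$. Both $qz$ and $q^2z$ belong to $H^1_0(\Omega)$, and
\[
q^2\nabla z=2q\nabla(qz)-\nabla(q^2z).
\]
Since $a_0(u,q^2z)=0$, we obtain
\[
X^2:=\int_\Omega q^2\gamma_0\nabla z\cdot\nabla z\dx
=2\int_\Omega q\gamma_0\nabla u\cdot\nabla(qz)\dx
\le2|u|_A\bigl(X+\ell(t)\|q\|\bigr).
\]
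Consequently,
\begin{equation}\label{trunc}
E_{B_t}(u)\lesssim X^2\lesssim|u|_A^2+|u|_A\,\ell(t).
\end{equation}
For $R\le s<t\le2R$, the local maximum principle \cite[Theorem 8.17]{GT} and the Poincar\'e inequality give $\ell(s)\lesssim(t-s)^{-n/2}E_{B_t}(u)^{1/2}$. With \eqref{trunc} and Young's inequality, this becomes
\[
\ell(s)\le2^{-n-1}\ell(t)+c\,(t-s)^{-n}|u|_A .
\]
Iteration along the radii $(2-2^{-j})R$ gives $\ell(R)\lesssim|u|_A$, because $\ell(2R)<\infty$. Now \eqref{trunc} with $t=R$ proves \eqref{goal}.\hfill$\Box$

\paragraph{Proof of remark \ref{core}.}
The upper bound in \eqref{M} did not use (A1), so only the converse implication needs proof. Let $\gamma_0'=\sigma_\omega$ on $K_0$ and $\gamma_0'=\gamma_0$ elsewhere, and mark the corresponding objects by primes. The pair $(\gamma_0',\gamma_\omega)$ satisfies (A1), and it satisfies (A2) for $K\supseteq K_0$.

From $a_0(u_g-u_g',\varphi)=a_{\gamma_0'-\gamma_0}(u_g',\varphi)$ we get $\|u_g-u_g'\|^2\lesssim E_{K_0}(u_g')$. Taking $\gamma=\gamma_0$ and $\varphi=u_g'$ in \eqref{var} gives $M'[g]-M[g]\lesssim E_{K_0}(u_g')$. Hence $M\le\mu N_C$ implies \eqref{dom} for the primed pair and the set $C'=\out(C\cup K_0)$. As above, $D'\subseteq C'$, and so $D\subseteq C'$.

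If $D\not\subseteq C$, join a point near $\partial\Omega$ to a point of $D$ by a path in $\Omega\setminus C$. The path first meets $\out D$ at a point of $\partial\out D\subseteq D$. Up to and including this point it avoids $C\cup K_0$. The point thus lies outside $C'$, a contradiction.\hfill$\Box$

\section{Electrode measurements}\label{sec:el}

\subsection{The setting}

An electrode system $\E$ consists of $m\ge2$ nonempty relatively open sets $\E_1,\dots,\E_m\subset\partial\Omega$ with pairwise disjoint closures. Let $H_\E$ be the space of functions in $H^1(\Omega)$ whose trace is constant on each electrode. Let $\C^m_\diamond$ consist of the vectors whose entries sum to zero. In the shunt model, a current $J\in\C^m_\diamond$ generates the potential $u\in H_\E$ with
\[
a_\gamma(u,\varphi)=\sum_{l=1}^mJ_l\,\overline{\varphi|_{\E_l}}\quad\text{for all }\varphi\in H_\E,\qquad\sum_{l=1}^mu|_{\E_l}=0.
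\]
We put $R(\gamma)J=(u|_{\E_l})_l$ and write $u_J$ for the DC potential. The dipole measurement matrix of \cite{HLU} is $P^*R(\gamma)P$, where $P$ maps dipole amplitudes to currents. It gives the same definiteness tests whenever the dipoles span $\C^m_\diamond$, as adjacent dipoles do.

We call $\E$ \emph{$h$-fine} if every electrode that meets $\Gamma$ has diameter at most $h$, and every point of $\Gamma$ is within distance $h$ of an electrode. The electrodes may cover an arbitrarily small fraction of $\Gamma$ or almost touch each other. Those outside $\Gamma$ are unrestricted.

\subsection{Monotonicity results for the shunt model}

Define $M^\E$ and $N_B^\E$ by replacing $\Lambda$ with $R$ in the definitions of $M$ and $N_B$. The proofs of \eqref{N} and lemma \ref{mono} use only the variational equations, and $H^1_0(\Omega)\subseteq H_\E$. Replacing $H^1(\Omega)$ by $H_\E$ in them therefore gives the following.

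\begin{lemma}\label{monoel}
Under {\rm(A1)}, the relations \eqref{N} and \eqref{identity}--\eqref{first} hold for every electrode system, with constants independent of the system.
\end{lemma}

\subsection{Detecting inclusions from electrode measurements}

A parallel sum of measurement matrices will rarely vanish exactly, so we measure its relative size. Given a ball $B\Subset\Omega$, fix an open set $\Omega'\Subset\Omega$ containing $\overline B\cup\out D$, and put
\[
\rho_\E(B)=\min\{\rho\ge0:\ M^\E:N_B^\E\le\rho N_{\Omega'}^\E\}.
\]
This number is finite, since $M^\E:N_B^\E\le N_B^\E\lesssim N_{\Omega'}^\E$.

\begin{thm}\label{electrode}
Assume {\rm(A1)} and {\rm(A2)}. In part (c), assumption {\rm(A2)} is needed only for $K\supseteq D$.
\begin{enumerate}[(a)]
\item Along every sequence of $h$-fine systems with $h\to0$,
\[
\rho_\E(B)\to0\ \text{ if }\overline B\cap\out D=\emptyset,\qquad
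\liminf\rho_\E(B)>0\ \text{ if }B\cap\partial D\ne\emptyset.
\]
\item Let $C$ and $\mu$ be as in theorem \ref{main}(b). If $D\subseteq C$, then $M^\E\le\mu N_C^\E$ for every system. Otherwise there is $h>0$ such that this inequality fails for every $h$-fine system.
\item Parts (b) and (c) of theorem \ref{inner} hold with $R$ in place of $\Lambda$ for every system. If $B\subseteq\Omega$ is open and $B\not\subseteq\out D$, then for each $\zeta$ and $\beta$ there is $h>0$ such that
\[
N_B^\E\not\le\Re\bigl(\zeta(R(\gamma_0)-\alpha R(\gamma_\omega))\bigr)\quad\text{for every $h$-fine system.}
\]
\end{enumerate}
\end{thm}

A constant background satisfies the hypothesis of part (c), however irregular $D$ is. With $\zeta=1/\beta$, this proves the converses of both implications in the electrode theorem of \cite{HLU}. For any finite list of test regions, one value of $h$ serves for all of them.

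\subsection{Proof of theorem \ref{electrode}}

We do not try to approximate $\Lambda$ by $R$. Instead we prove Runge approximation directly for the shunt model. The reason it holds is that an electrode at potential zero must draw current if the surrounding potential is positive.

Write $z^\pm=\max\{\pm z,0\}$. Suppose that a real function $z\in H^1(\Omega)$ satisfies $a_0(z,\theta)\le0$, respectively $=0$, for all nonnegative Lipschitz $\theta$ supported near a boundary point. A bi-Lipschitz flattening followed by even reflection turns $z$ into a subsolution, respectively a solution, of a uniformly elliptic equation. The local maximum principle for subsolutions, and Harnack's inequality and continuity for solutions \cite[Theorems 8.17, 8.20, 8.22]{GT}, then apply up to the boundary.

The next lemma follows \cite[Section 2, Step 1]{DS}. Let $Q_r=(-r,r)^{n-1}\times(0,r)$.

\begin{lemma}\label{positive}
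Let $\gamma$ be real, symmetric, bounded and uniformly positive definite on $Q_1$. Let $z\in H^1(Q_1)$ be a real solution for $\gamma$, and suppose that $\int_{Q_1}\gamma\nabla z^-\cdot\nabla\theta\dx\le0$ for all Lipschitz $\theta\ge0$ with compact support in $(-1,1)^n$. There are $\delta\in(0,\frac14)$ and $L>0$, depending only on $n$ and the ellipticity bounds, such that
\[
z\ge-1\text{ in }Q_1\quad\text{and}\quad z\ge L\text{ in }Q_1\cap\{x_n\ge\delta\}
\]
imply $z(0,t)>0$ for $0<t<1$.
\end{lemma}

\begin{proof}
Apply Harnack's inequality to $z+1$ in the balls of radius $\delta$ centred at $(x',\delta)$. This gives $z+1\ge c_0L$ in $Q_{1/2}\cap\{x_n\ge\delta/2\}$, with $c_0\in(0,1)$ independent of $\delta$ and $L$. Choose $L=2/c_0$, so that $z\ge1$ there.

The function $z^-$ is at most one and vanishes for $x_n\ge\delta$. The local maximum principle gives $z^-\le c_1\delta^{1/2}$ in $Q_{1/2}$. Choose $\delta$ with $c_1\delta^{1/2}\le1/L$. Then $Lz(x/2)$ satisfies the hypotheses again, with the same ellipticity bounds. By induction, $z>0$ in $Q_{2^{-j}}\cap\{x_n\ge2^{-j}\delta\}$ for all $j\ge0$. These sets cover the segment.
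\end{proof}

\begin{lemma}\label{rungeel}
Let $K$ and $v$ be as in lemma \ref{runge}, and let $\E^k$ be $h_k$-fine systems with $h_k\to0$. Then there are currents $J_k$ for $\E^k$ with $\nabla u_{J_k}\to\nabla v$ in $L^2(K)$.
\end{lemma}

\begin{proof}
Again we work with real functions. Let $F_k\in L^2(K;\R^n)$ be the component of $\nabla v$ orthogonal to the gradients of all DC potentials for $\E^k$. The sequence is bounded, and $\|F_k\|_{L^2(K)}^2=\int_KF_k\cdot\nabla v\dx$. It thus suffices to show that $\int_KF\cdot\nabla v\dx=0$ for every weak limit $F$ of a subsequence.

Let $z_k\in H_{\E^k}$ satisfy
\begin{equation}\label{dual}
a_0(z_k,\varphi)=\int_KF_k\cdot\nabla\varphi\dx\quad\text{for all }\varphi\in H_{\E^k}.
\end{equation}
Taking $\varphi=u_J$ shows that $z_k$ has the same value on all electrodes. We normalize this value to zero. The gradients of the $z_k$ are bounded in $L^2$. If $c_k$ denotes the mean of $z_k$ over $\Omega$, we may therefore assume that $z_k-c_k\to\tilde z$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. Fix a ball $V\subset\R^n$ centred on $\Gamma$ with $V\cap\partial\Omega\subseteq\Gamma$ and $V\cap K=\emptyset$.

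\emph{Step 1: the functions $z_k^\pm$ are subsolutions up to the boundary.}
Let $\theta\ge0$ be Lipschitz with compact support in $V$. For $t>0$, the function $\theta\min\{z_k^\pm/t,1\}$ vanishes on all electrodes. Inserting it into \eqref{dual} gives
\[
\int_\Omega\min\{z_k^\pm/t,1\}\,\gamma_0\nabla z_k^\pm\cdot\nabla\theta\dx
=-\frac1t\int_{\{0<z_k^\pm<t\}}\theta\,\gamma_0\nabla z_k\cdot\nabla z_k\dx\le0.
\]
Letting $t\to0$, we find $a_0(z_k^\pm,\theta)\le0$. If $\psi$ is Lipschitz and $|\psi|\le\theta$, we can apply this to $\theta+\psi$ and $\theta-\psi$. Hence
\begin{equation}\label{flux}
|a_0(z_k^\pm,\psi)|\le-a_0(z_k^\pm,\theta).
\end{equation}

\emph{Step 2: $\tilde z$ has zero Neumann data on $V\cap\partial\Omega$.}
Let $\varphi\in C_c^\infty(V)$, and choose $0\le\theta\in C_c^\infty(V)$ equal to one near $\supp\varphi$. For each electrode $\E_l^k$ whose closure meets $\supp\varphi$, choose a point $x_l$ in the intersection. Choose also a smooth cutoff $0\le\theta_l\le1$ that equals one on $\E^k_l$ and is supported within distance $2h_k$ of $x_l$. We can arrange that these supports are pairwise disjoint and meet no other electrode. Put
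\[
\psi_k=\sum_l\theta_l\,(\varphi-\varphi(x_l)).
\]
For large $k$, the function $\varphi-\psi_k$ lies in $H_{\E^k}$ and is supported in $V$, and $|\psi_k|\le2h_k\|\nabla\varphi\|_\infty\theta$. By \eqref{dual} and \eqref{flux},
\[
|a_0(z_k,\varphi)|=|a_0(z_k,\psi_k)|\le4h_k\|\nabla\varphi\|_\infty\|z_k\|\,\|\theta\|\to0.
\]
No bound on $\nabla\theta_l$ was used, which is why the gaps do not matter. We conclude that $a_0(\tilde z,\varphi)=0$. In particular, $\tilde z$ is continuous on $V\cap\overline\Omega$.

\emph{Step 3: no subsequence of real multiples $y_k=t_kz_k$ converges in $L^2(\Omega)$ to a function that is at least $c>0$ near a point $x_0\in V\cap\partial\Omega$.}
Suppose otherwise. Then $y_k^-\to0$ in $L^2$ near $x_0$. By step 1 and the local maximum principle, this convergence is uniform near $x_0$. Moreover, the solutions $y_k$ converge locally uniformly in $V\cap\Omega$. In flattened coordinates centred at $x_0$, we therefore have, for some fixed $r>0$ and all large $k$,
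\[
y_k\ge-\frac c{2L}\ \text{ in }Q_{2r},\qquad y_k\ge\frac c2\ \text{ in }Q_{2r}\cap\{x_n\ge\delta r\}.
\]
Apply lemma \ref{positive}, after scaling, on the horizontal translates of $Q_r$ contained in $Q_{2r}$. It shows that $y_k>0$ in $Q_r$. So $y_k>0$ in $W\cap\Omega$ for an open neighbourhood $W\subseteq V$ of $x_0$ that does not depend on $k$.

For large $k$, the set $W$ contains the closure of an electrode $\E_l^k$. Choose $0\le\theta\in C_c^\infty(W)$ equal to one near this closure and zero on the other electrodes. Then $a_0(y_k^+,\theta)=a_0(y_k,\theta)=0$ by \eqref{dual}. By \eqref{flux}, it follows that $a_0(y_k,\psi)=0$ for all Lipschitz $\psi$ supported in $\{\theta=1\}$. Thus $y_k$ is a positive solution with zero Neumann data near $\E_l^k$. By Harnack's inequality up to the boundary, its trace on $\E_l^k$ is positive. This contradicts our normalization.

\emph{Step 4: conclusion.}
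The means $c_k$ are bounded, since otherwise a subsequence of $z_k/c_k$ would converge to one, contrary to step 3. So a subsequence of $z_k$ converges to $z=\tilde z+\mathrm{const}$. This function is continuous on $V\cap\overline\Omega$, and step 3 with $t_k=\pm1$ shows that it vanishes on $V\cap\partial\Omega$. By step 2, it has zero Cauchy data there.

Passing to the limit in \eqref{dual} gives $a_0(z,\varphi)=\int_KF\cdot\nabla\varphi\dx$ for $\varphi\in H^1_0(\Omega)$. Unique continuation implies $z=0$ outside $K$, and \eqref{annihilate} finishes the proof.
\end{proof}

\paragraph{Proof of theorem \ref{electrode}.}
In (b) and (c), the assertions for every system follow from lemma \ref{monoel} and \eqref{goal}. If one of the remaining assertions in (b) or (c) were false, the test would hold along a sequence of $h_k$-fine systems with $h_k\to0$. The constants in lemma \ref{monoel} do not depend on $k$. We can therefore repeat the proofs of theorems \ref{main}(b) and \ref{inner}(a) with lemma \ref{rungeel} in place of lemma \ref{runge}. They give $D\subseteq C$ and $B\subseteq\out D$, respectively, which is a contradiction.

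For (a), first let $\overline B\cap\out D=\emptyset$. If $\rho_{\E^k}(B)\not\to0$, then along a subsequence there are currents $J_k$ with
\[
N_{\Omega'}^{\E^k}[J_k]=1,\qquad(M^{\E^k}:N_B^{\E^k})[J_k]\ge c>0.
\]
The gradients $\nabla u_{J_k}$ are bounded in $L^2(\Omega')$. By Rellich's theorem and Caccioppoli's inequality, a subsequence converges in $L^2(B)$ to $\nabla v$, where $v$ is a solution near $\overline B$. Set $v=0$ near $\out D$. Lemma \ref{rungeel} provides currents $J_k'$ with $M^{\E^k}[J_k']+N_B^{\E^k}[J_k-J_k']\to0$, a contradiction.

Now let $B\cap\partial D\ne\emptyset$. The proof of theorem \ref{main}(a) shows that \eqref{divfree} fails. So $a_A(u_g,\varphi)\ne0$ for some continuum current $g$ and some $\varphi\in C_c^\infty(B)$. For all electrode currents $J,J'$,
\[
|a_A(u_J,\varphi)|^2\le2|a_A(u_{J'},\varphi)|^2+2|a_A(u_{J-J'},\varphi)|^2\lesssim M^\E[J']+N_B^\E[J-J'].
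\]
Minimizing over $J'$ gives $|a_A(u_J,\varphi)|^2\lesssim\rho_\E(B)E_{\Omega'}(u_J)$. We now approximate $u_g$ on $\out\overline{\Omega'}$ by lemma \ref{rungeel} and obtain $\liminf\rho_{\E^k}(B)>0$.\hfill$\Box$

\section{Examples}\label{sec:ex}

The following examples mark the limits of the results. In all of them $\Omega$ is the disc of radius two about the origin in $\R^2=\C$, $\Gamma=\partial\Omega$, $\gamma_0=I$ and $\alpha=1+2\im$. All permittivities are positive definite.

\begin{exa}[The test \eqref{zeta} can reject every region]\label{ex:inner}
The map $W(z)=\log\frac{1+z}{1-z}=s+\im t$ takes the unit disc conformally onto the strip $|t|<\pi/2$. Let $q=f(t)$ in the unit disc and $q=0$ outside, where
\[
f(t)=\operatorname{sign}t\qquad\text{or}\qquad f(t)=\sin2t,
\]
and put $\gamma_\omega=(\alpha+\im q)I$. Then $D$ is the closed unit disc. The first choice gives two half discs with opposite constant contrasts. For the second, $q$ is locally Lipschitz away from $\pm1$ and $|\nabla q|\le4/|1-z^2|$, so $q\in W^{1,p}(\Omega)$ for all $p<2$. We claim that in both cases \eqref{zeta} fails for every nonempty open $B$, every $\zeta$ and every $\beta$.

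By theorem \ref{inner}(a), we may assume that $B\subseteq D$. For $k\ge2$ put $v_k=\Re(k\tanh(W/k))$ and $b_k(s)=\cosh^{-2}(s/k)$. In the strip,
\[
\nabla v_k=(b_k,0)+O(k^{-1}e^{-2|s|/k}).
\]
Both the remainder and $b_k'$ have $L^2$ norm $O(k^{-1/2})$. Since $f$ is odd, $f_1(t)=\int_{-\pi/2}^tf$ vanishes at $\pm\pi/2$. The field $(fb_k,-f_1b_k')$ is thus the rotated gradient of an $H^1_0$ function on the strip, and so is orthogonal to all $L^2$ gradients. It differs from $f\nabla v_k$ by $O(k^{-1/2})$ in $L^2$. Also, $|\nabla v_k|$ is even in $t$. By conformal invariance,
\[
\Bigl|\int_Dq\nabla v_k\cdot\overline{\nabla\varphi}\dx\Bigr|\lesssim k^{-1/2}\|\varphi\|\quad(\varphi\in H^1(\Omega)),
\qquad\int_Dq|\nabla v_k|^2\dx=0.
\]

Each $v_k$ is harmonic with finite energy in the unit disc. Truncating its Taylor series gives a harmonic polynomial, and hence a current $g_k$, with $E_D(u_{g_k}-v_k)\le k^{-2}$. As $E_D(v_k)=O(k)$, we still have $a_A(u_{g_k},u_{g_k})\to0$ and $\sup_{\|\varphi\|\le1}|a_A(u_{g_k},\varphi)|\to0$. Now \eqref{weak} and \eqref{firstid} imply
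\[
(\Lambda(\gamma_0)-\alpha\Lambda(\gamma_\omega))[g_k]\to0.
\]
But Fatou's lemma gives $\liminf E_B(u_{g_k})\ge\int_B|W'|^2\dx>0$. With \eqref{N}, this proves the claim. Theorem \ref{main} nevertheless recovers $D$ in both cases.
\end{exa}

\begin{exa}[Cavities are not determined]\label{ex:holes}
Let $s=\log|x|$ and let $\vartheta$ be the polar angle. Put $\alpha_\pm=\alpha\pm\im$, so that $|\alpha|^2=5$, $|\alpha_+|^2=10$ and $|\alpha_-|^2=2$. In the orthonormal polar frame, define
\[
\gamma_\omega^{(1)}=\begin{pmatrix}\alpha&\im\\ \im&\alpha\end{pmatrix}\ \ (-10<s<0),\qquad
\gamma_\omega^{(2)}=\begin{cases}\operatorname{diag}(\alpha_+,\alpha_-)&(-10<s<0),\\ \operatorname{diag}(\alpha_-,\alpha_+)&(-12<s<-10),\end{cases}
\]
and let both equal $\alpha I$ elsewhere. Both have real part $I$. The anomalies are different annuli, on which the determinant is $d=\alpha^2+1$.

For a mode $y(s)e^{\im k\vartheta}$, $k\ne0$, with radial flux $j=\gamma_{11}y'+\im k\gamma_{12}y$, the equation in the annulus is
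\[
\begin{pmatrix}y\\ j\end{pmatrix}'=\frac1{\gamma_{11}}(T_k-\im k\gamma_{12}I)\begin{pmatrix}y\\ j\end{pmatrix},
\qquad T_k=\begin{pmatrix}0&1\\ k^2d&0\end{pmatrix}.
\]
The transfer matrix across the annulus is therefore a scalar multiple of $\exp(T_k\int\gamma_{11}^{-1}\,\mathrm ds)$. The two integrals agree, because
\[
\frac{10}\alpha=2\overline\alpha=\overline{\alpha_+}+\overline{\alpha_-}=\frac{10}{\alpha_+}+\frac2{\alpha_-}.
\]
At either inner boundary, $(y,j)$ is proportional to $(1,\alpha|k|)$. Every mode thus has the same Cauchy data on $\partial\Omega$ up to a factor, and $\Lambda(\gamma_\omega^{(1)})=\Lambda(\gamma_\omega^{(2)})$. All DC data, modulated or not, agree as well. In the class of theorem \ref{main}, no method can therefore recover $D$ in place of $\out D$.
\end{exa}

\begin{exa}[Assumption (A1) cannot be omitted]
This is Tartar's change of variables \cite{KV}. Let $\gamma\ne I$ be the push-forward of $I$ under a diffeomorphism of $\Omega$ that is the identity near $\partial\Omega$. Then $\Lambda(\gamma)=\Lambda(I)$. The admittivity $\gamma_\omega=\alpha\gamma$ has a nonempty anomaly but produces the data of a body without one.
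\end{exa}

\section{Conclusion and discussion}\label{sec:end}

Weighting with the square of the background ratio turns frequency-difference data into an energy. Comparing this energy with the effect of ultrasound modulation determines the outer support of an arbitrary bounded permittivity anomaly, without a model of the body or its conductivity. The inequality tests are exact for all sufficiently fine systems of shunt electrodes. Example \ref{ex:inner} shows that tests of the original form cannot reach this generality, and example \ref{ex:holes} shows that the filling of cavities is unavoidable.

In the plane, a frequency-independent conductivity needs no further hypothesis. For $n\ge3$ we assume unique continuation, also near the outer boundary of the anomaly, and we do not know whether it can be dropped there. We have not decided whether cavities of rough isotropic anomalies are determined. The electrode theorem gives no explicit value of $h$ and does not include contact impedances. Finally, the results rest on an idealized model of the acousto-electric effect, and we have not tested them numerically.

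\end{document}
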